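\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cross}{\operatorname{cr}}

\title{Crossing number and the growth of Lorenz knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal C(c)$ be the number of Lorenz knots with crossing number at most $c$, counted up to isotopy in $S^3$. We prove that $\log \mathcal C(c)=\pi\sqrt{2c/3}+O(\log c)$. Thus, up to a polynomial factor, there are as many Lorenz knots as partitions. We obtain growth laws of the same precision for the genus, for the period, and for the hyperbolic length of modular knots. In each case the lower bound is attained by hyperbolic knots.
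\end{abstract}

\tableofcontents

\section{Introduction}

Let $K\subset S^3$ be a Lorenz knot, that is, the knot type of a periodic orbit of the Lorenz template. In this paper we determine, up to a polynomial factor, how many such knots there are with bounded crossing number, genus, period or length. The main point is that a word, after a short marker is attached to it, can almost be recovered from the knot it defines.

\paragraph{Lorenz knots.} Birman and Williams \cite{BW} coded the periodic orbits of the template by primitive cyclic words in two letters $x,y$. The \emph{period} of an orbit is the length of its word. Now put
\[
x=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad y=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
A primitive word containing both letters then codes a primitive closed geodesic on the modular surface, of length $2\log\lambda$, where $\lambda$ is the larger eigenvalue of the product. The unit tangent bundle of this surface is the complement of a trefoil in $S^3$, so the geodesic lifts to a knot in $S^3$, called a \emph{modular knot}. Ghys \cite{Gh} proved that it is the Lorenz knot of the same word. See \S\ref{sec:braids} for the precise construction of this knot.

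Words are easy to count, but different words can define the same knot. For example, every word $x^iy^j$ gives the unknot, and we know of no classification of such coincidences. Lorenz knots are also scarce in the tables: only about twenty of the $1.7$ million prime knots with at most $16$ crossings are Lorenz (see \cite{BK}). One is therefore led to ask:

\smallskip
\emph{How many different knots occur among the periodic orbits of the Lorenz template?}
\smallskip

Our main result answers this question for the two classical measures of complexity. Knots are unoriented and are counted up to isotopy in $S^3$.

\begin{Thm}\label{thm:main}
Let $\mathcal C(c)$ be the number of Lorenz knots with crossing number at most $c$, and $\mathcal G(g)$ the number with genus at most $g$. Then
\[
\log \mathcal C(c)=\pi\sqrt{\frac{2c}{3}}+O(\log c),\qquad
\log \mathcal G(g)=2\pi\sqrt{\frac g3}+O(\log g).
\]
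The same formulas hold if only hyperbolic knots are counted.
\end{Thm}

For the two dynamical measures of complexity, passing from orbits to knot types loses at most a polynomial factor.

\begin{Thm}\label{thm:dyn}
Let $\mathcal P(N)$ be the number of knot types of Lorenz orbits of period at most $N$, and $\mathcal M(L)$ the number of knot types of modular knots of length at most $L$. Then
\[
\log \mathcal P(N)=N\log 2+O(\log N),\qquad \log\mathcal M(L)=L+O(\log L).
\]
The same formulas hold if only hyperbolic knots are counted.
\end{Thm}

The upper bounds come from counting words, and are essentially known. The new content is in the lower bounds, which we prove in two steps.

\paragraph{Step 1: recovering a word from its knot.} A \emph{run} in a word is a maximal block of equal letters. Let $\mathcal W(n,k)$ be the set of words of length $n$ that begin and end with $y$ and have no run longer than $k$.

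\begin{Thm}\label{thm:recover}
There is an absolute constant $B$ with the following property. Let $n,k\ge1$. To each $w\in\mathcal W(n,k)$ one can assign integers $k<b<a\le k+B$ so that the Lorenz knot $K(w)$ of the cyclic word
\[
x^{a+1}\,y\,x^{b}\,w\,x^{a+1}\,y^{k+1}
\]
is hyperbolic, and so that each knot type equals $K(w)$ for at most $B(n+k)^6$ words $w\in\mathcal W(n,k)$.
\end{Thm}

\textbf{The idea behind the proof of Theorem \ref{thm:recover}.} The three long runs of $x$ twist the knot along two unknotted circles. For suitable $a$ and $b$, these circles are short geodesics in the knot complement, so the knot determines them up to polynomially many choices. Undoing a half twist along the smaller circle splits the knot into two components, and one of them is the braid axis of the other. In a cyclic cover branched over this axis, linking numbers count the crossings of the braid separately for each time lag between the two strands. At the right lag, the isolated $y$ of the marker is compared with a single letter of $w$, and the linking number tells us that letter. See \S\ref{sec:recover}.

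\paragraph{Step 2: counting words with few crossings.} For Theorem \ref{thm:main} we need many words whose braids have few crossings even after the marker is attached. Let $p(c)$ be the number of partitions of $c$, and let $|u|$ be the length of a word $u$.

\begin{Thm}\label{thm:words}
Let $c$ be large and $m=\lceil\sqrt c\log c\rceil$. There are at least $p(c)/2$ words $u$ of length $2m$ with the following property. If $v$ has at most seven runs and $uv$ is primitive, then the Lorenz braid of $uv$ has at most $c+10|uv|$ crossings.
\end{Thm}

We prove this in \S\ref{sec:count}.

\paragraph{Question.} Franks and Williams \cite{FW} showed that a smooth flow on $S^3$ with a compact invariant set of positive entropy has infinitely many knot types of periodic orbits. Is their exponential growth rate always at least that entropy? Theorem \ref{thm:dyn} confirms this for the Lorenz template. We also do not know whether the proportion of hyperbolic knots among those counted by $\mathcal C(c)$ tends to $1$.

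\paragraph{Notes and references.} Our starting point is Torkaman's method for counting closed geodesics with few self-intersections \cite[\S3]{To}. She orders the strands through an edge by their forward endpoints, shows that this ordering creates no additional crossings of the relevant type, and recovers the curve from words with few inversions attached to the edges. We apply this to the branch line of the template. Lemma \ref{lem:sort} is the form her ordering argument takes here, refined by time lag, and both of our steps depend on it.

For the Lorenz template the ordering itself goes back to \cite{BW}. The description by partitions, which gives the upper bound in Theorem \ref{thm:main}, can be found in Dehornoy's survey \cite{De}. The twisting circles come from the T-link picture of Birman and Kofman \cite{BK}, and have been used to study volume \cite{CFKNP} and hyperbolicity \cite{dPP}. It is standard to distinguish Dehn fillings by their short geodesics, and to exclude reducible braids by taking a prime number of strands (see \cite{Bo}). We are not aware of an earlier lower bound for $\mathcal C(c)$ of the form $\exp(c^{\alpha})$, or of an exponential lower bound for $\mathcal P(N)$ or $\mathcal M(L)$.

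For curves on a closed surface, the analogous counts of topological types are studied by Aougab and Souto \cite{AS} in terms of self-intersection number, and by Basmajian and Parlier \cite{BP} in terms of length. Rodr\'iguez-Migueles \cite{RM} recovers the type of a homologically non-trivial geodesic from the complement of its lift to the projective tangent bundle. In those settings the surface is part of the data. The difficulty for modular knots is that the trefoil has been forgotten.

\section{Lorenz braids}\label{sec:braids}

In this section we describe Lorenz braids and express their crossings in terms of words. General references are \cite{BW,De}. All implied constants in this paper are absolute.

\paragraph{Sorted permutations.} A \emph{labelled permutation} is a permutation $\pi$ of $\{1,\dots,N\}$, together with a labelling of the points by $x$ and $y$ in which every point labelled $x$ precedes every point labelled $y$. The \emph{itinerary} of $i$ is the sequence of labels of $i,\pi(i),\pi^2(i),\dots$. Each cycle of $\pi$ reads a cyclic word. We write $\inv(\pi)$ for the number of inversions of $\pi$.

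We call $\pi$ \emph{sorted} if it is increasing on the points of each label. In that case the itineraries are in non-decreasing lexicographic order, where $x<y$; this follows by induction on the first place where two itineraries differ. Conversely, a finite set of primitive cyclic words gives a sorted permutation: list all the corresponding periodic sequences in lexicographic order, and let $\pi$ be the shift. In particular, a sorted permutation with distinct itineraries is determined by the cyclic words it reads.

The \emph{incoming word} $\omega=\omega_1\cdots\omega_N$ of a sorted permutation records the label $\omega_j$ of $\pi^{-1}(j)$. It determines $\pi$, because the $i$-th point with a given label is sent to the $i$-th occurrence of that letter in $\omega$. Moreover,
\begin{equation}\label{eq:inv}
\inv(\pi)=\#\{i<j:\ \omega_i=y,\ \omega_j=x\}.
\end{equation}
By a theorem of Gessel and Reutenauer \cite{GR}, sending $\omega$ to the cyclic words read by $\pi$ is a bijection from words of length $N$ to multisets of primitive cyclic words of total length $N$.

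\paragraph{The diagram.} Let $\pi$ be the sorted permutation of a set of primitive cyclic words, each containing both letters. Place the points $1,\dots,N$ on a ray from the origin of a horizontal plane $\Pi\subset\mathbb R^3\subset S^3$. Join $i$ to $\pi(i)$ by a \emph{strand} which turns once counterclockwise about the origin, with radius an affine function of the angle. It is an $x$-strand or a $y$-strand according to the label of $i$. The $x$-strands move outward and the $y$-strands move inward. Two strands cross exactly when they form an inversion, so strands with the same label are disjoint.

The strands of a run form an embedded arc. Keeping their endpoints fixed, push the arcs of the $x$-runs into the upper half-space and those of the $y$-runs into the lower half-space. The result is the \emph{Lorenz link} of the given words. It meets $\Pi$ exactly at the points where a run begins. It is a closed braid about the vertical axis, called the \emph{Lorenz braid}. All its crossings have the same sign, which we take to be positive. The link does not depend on how the strands are drawn, as long as each turns once about the origin and strands with the same label stay disjoint.

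For a single word $W$ of length $N$, let $\kappa(W)$ be the number of crossings of the Lorenz braid, and let $K$ be the resulting knot. Since the braid is positive, its Seifert surface has minimal genus \cite{BW}. Together with the general inequality between genus and crossing number, this gives
\begin{equation}\label{eq:genus}
2g(K)=\kappa(W)-N+1,\qquad 2g(K)\le\cross(K)\le\kappa(W).
\end{equation}
For example, $W=xxyxy$ has incoming word $yyxxx$ and $\kappa(W)=6$, and $K$ is the trefoil.

\paragraph{Crossings at a given lag.} Let $W=(W_i)_{i\in\mathbb Z/N}$ be a primitive cyclic word, and identify $x$ with $0$ and $y$ with $1$. For $0<d<N$, define $2\ell_d(W)$ to be the number of sign changes in the cyclic sequence
\[
(W_i-W_{i+d})_{i\in\mathbb Z/N}
\]
after its zeros are deleted. Note that $\ell_d=\ell_{N-d}$.

\begin{Lem}\label{lem:sort}
Let $\pi$ be a labelled $N$-cycle which reads $W$. Write $q_i=\pi^i(q_0)$, where $q_i$ has label $W_i$. Then $\{q_i,q_{i+d}\}$ is an inversion of $\pi$ for at least $2\ell_d(W)$ values of $i$, with equality if $\pi$ is sorted. Consequently,
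\[
\kappa(W)=\sum_{d=1}^{N-1}\ell_d(W)\le\inv(\pi).
\]
\end{Lem}

\begin{proof}
The pair $\{q_i,q_{i+d}\}$ is an inversion exactly when the sign of $q_i-q_{i+d}$ changes between times $i$ and $i+1$. Whenever $W_i\ne W_{i+d}$, this sign is that of $W_i-W_{i+d}$. This proves the lower bound. If $\pi$ is sorted, the sign of $q_i-q_{i+d}$ is that of the next non-zero term $W_j-W_{j+d}$ with $j\ge i$, and equality follows. Summing over $d$ counts every inversion twice.
\end{proof}

\begin{Lem}\label{lem:invariant}
Let $J$ be the closed Lorenz braid of $W$, and $A$ its axis. The numbers $\ell_d(W)$ depend only on the isotopy class of the ordered, unoriented link $(A,J)$.
\end{Lem}

\begin{proof}
We have $N=|\lk(A,J)|$. The $N$-fold cyclic cover of $S^3$ branched over $A$ is again $S^3$, and the preimage of $J$ is the closure of the $N$-th power of the braid. It has $N$ components, which are cyclically permuted by the deck transformation $\tau$ associated with a meridian of $A$. Let $\widetilde J$ be one of them. By Lemma \ref{lem:sort}, the components $\widetilde J$ and $\tau^d\widetilde J$ cross $2\ell_d(W)$ times. All crossings are positive, so
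\[
\lk(\widetilde J,\tau^d\widetilde J)=\ell_d(W).
\]
This number does not change if we replace $\tau$ by $\tau^{-1}$ or reverse the orientation of $J$.
\end{proof}

\section{Recovering a word from its knot}\label{sec:recover}

This section contains the proof of Theorem \ref{thm:recover}. Fix $w\in\mathcal W(n,k)$. For integers $a>b>k$, define the cyclic words
\[
A_a=x^{a+1}y^{k+1},\qquad J_{a,b}=x^a\,y\,x^b\,w,\qquad K_{a,b}=x^{a+1}\,y\,x^b\,w\,x^{a+1}\,y^{k+1}.
\]
Each has a unique longest run of one of the letters, so each is primitive. We use the same symbols for the corresponding knots, and write $L_{a,b}$ for the Lorenz link with components $A_a$ and $J_{a,b}$.

\paragraph{Two circles.} In the diagram of $K_{a,b}$ or of $L_{a,b}$, draw two circles in $\Pi$ centred at the origin. The circle $C_2$ separates the itineraries beginning with $x^{b+1}$ from the others. The circle $C_3$ separates those beginning with $x^{k+1}$ from the others. Let $D_r\subset\Pi$ be the disc bounded by $C_r$.

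There are two $x$-runs of length at least $b+1$, and three of length at least $k+1$. So the link meets $D_r$ in exactly $r$ points, the starting points of these runs, and it passes upward at each of them.

A \emph{full twist} along $C_r$ inserts a full twist in the $r$ strands through $D_r$. It is a Dehn surgery on $C_r$, so it does not depend on the spanning disc, and it does not change the complement of the link together with $C_2\cup C_3$. A \emph{half twist} along $D_2$ inserts one crossing between the two strands through $D_2$. In the next lemma, the handedness of each twist is independent of $w$, $a$ and $b$.

\begin{Lem}\label{lem:twist}
The following operations also preserve the circles $C_2$ and $C_3$.
\begin{enumerate}
\item A full twist along $C_2$ takes $K_{a,b}$ to $K_{a+1,b}$, and a full twist along $C_3$ takes $K_{a,b}$ to $K_{a+1,b+1}$. The same holds for $L_{a,b}$.
\item A half twist along $D_2$ takes $L_{a,b}$ to $K_{a,b}$.
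\end{enumerate}
\end{Lem}

\begin{proof}
For part 1, perform the twist just above $\Pi$. The circles and the lower arcs are unchanged. The projections of the upper arcs change by a Dehn twist of $\Pi$, supported in a thin annulus just inside $C_r$. The $r$ arcs which start in $D_r$ each cross this annulus once, and no other upper arc meets it. With the appropriate handedness, each of these $r$ arcs makes one more counterclockwise turn, and so meets the ray in one more point. The upper arcs still have disjoint projections. Hence we obtain the diagram of a sorted permutation, whose words are the old ones with these $r$ runs lengthened by one letter. This is the Lorenz link stated.

For part 2, let $v=yx^bw\cdots$ and $v'=y^{k+1}\cdots$ be the sequences that follow the two runs $x^{a+1}$ in $K_{a,b}$. Then $v<v'$, and the first four points of the diagram have itineraries
\[
x^{a+1}v,\qquad x^{a+1}v',\qquad x^av,\qquad x^av'.
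\]
The $y$-strand arriving at $1$ ends the run $y^{k+1}$, and the one arriving at $2$ ends the word $w$. The $x$-strand from $1$ to $3$ crosses only these two strands.

Delete the point $1$ and this $x$-strand, and let the two $y$-strands arrive at $2$ and $3$ instead of $1$ and $2$. The new permutation is sorted. In it, $y^{k+1}$ is followed by $x^{a+1}y^{k+1}$, and $w$ is followed by $x^ayx^bw$. So it is the permutation of $L_{a,b}$.

Now return to $K_{a,b}$. The strand from $1$ to $3$ forms the innermost loop of the diagram. Remove this loop by a first Reidemeister move, which takes place inside $C_2$. Its other crossing remains, and the resulting diagram is that of $L_{a,b}$ with one crossing inserted between the two strands at the points $2$ and $3$. These are the two points of $L_{a,b}\cap D_2$.
\end{proof}

If we erase $A_a$ from the diagram of $L_{a,b}$, we are left with the Lorenz braid of $J_{a,b}$. Orient $C_2$ and $C_3$ counterclockwise, and regard them as two more strands of this closed braid.

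\begin{Lem}\label{lem:axis}
The component $A_a$ is isotopic, in the complement of $J_{a,b}\cup C_2\cup C_3$, to the axis of this closed braid.
\end{Lem}

\begin{proof}
The word $A_a$ contains both the longest $x$-run and the longest $y$-run of the link. So its $x$-run goes from the first point on the ray to the last, and its $y$-run goes back. These two points lie in the innermost and the outermost region of the diagram of $J_{a,b}\cup C_2\cup C_3$.

The $x$-run passes over everything it crosses, so we may raise it to a plane above the other components. Similarly we may lower the $y$-run to a plane below them. After straightening each run in its plane, $A_a$ consists of two radial segments and two vertical segments, one inside and one outside the closed braid. This curve is isotopic to the axis.
\end{proof}

\paragraph{Reading the word.} When the two runs in $J_{a,b}$ are long enough, each lag in a certain range detects one letter of $w=w_1\cdots w_n$.

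\begin{Lem}\label{lem:read}
Suppose that $b\ge n$ and $a\ge b+n$. Then for $1\le j\le n$,
\[
\ell_{b+j}(J_{a,b})=\begin{cases}2&\text{if }w_j=x,\\ 1&\text{if }w_j=y.\end{cases}
\]
In particular, for fixed $n,k,a,b$, at most two words $w$ give the same link type $L_{a,b}$.
\end{Lem}

\begin{proof}
Write $W=J_{a,b}$ and $d=b+j$. Index one period of $W$ by $-a\le i\le b+n$, with the isolated $y$ at $i=0$ and the word $w$ at $b+1,\dots,b+n$. In this range, $W_i=1$ only if $i=0$ or $i>b$. Also $W_{i+d}=1$ only if $i=-d$ or $1-j\le i\le n-j$. Here $-d\ge-a$ and $n-j<b$.

Consequently $W_i-W_{i+d}$ is non-positive for $i\le b$ with $i\neq0$, and is negative at $i=-d$. It is non-negative for $i>b$, and is positive at $i=b+1$. At $i=0$ it equals $1-w_j$.

If $w_j=y$, there are therefore two sign changes. If $w_j=x$, then $j<n$, and the term at $i=n-j>0$ is negative because $w_n=y$. The cyclic pattern of signs is then $-,+,-,+$, with four changes.

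By Lemmas \ref{lem:invariant} and \ref{lem:axis}, the link $L_{a,b}$ determines $w$ once we specify which of its components is $A_a$.
\end{proof}

\paragraph{Hyperbolic geometry.} We use the following results. Hyperbolic manifolds are complete, orientable and of finite volume. The \emph{normalized length} of a slope on a cusp is its length on a horospherical torus rescaled to have area $1$.

\begin{itemize}
\item[(H1)] A braid which is neither reducible nor periodic is pseudo-Anosov, and the complement of its closure together with its axis is hyperbolic (Thurston \cite{Th}).
\item[(H2)] An incompressible, properly embedded thrice-punctured sphere in a hyperbolic $3$-manifold is isotopic to a totally geodesic one. Cutting along it and regluing by an orientation-preserving homeomorphism of the surface gives a hyperbolic manifold (Adams \cite{Ad}).
\item[(H3)] For every $\epsilon>0$ there is $R$, depending only on $\epsilon$, with the following property. If two cusps of a hyperbolic $3$-manifold are filled along slopes of normalized length at least $R$, then the result is hyperbolic, and the two cores form a link isotopic to a pair of closed geodesics shorter than $\epsilon$ (Hodgson and Kerckhoff \cite{HK}; see also \cite{FPS}).
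\item[(H4)] A hyperbolic link with a diagram of $c$ crossings has volume $O(c)$. There is an absolute $\epsilon_0>0$ such that a hyperbolic $3$-manifold $Y$ has $O(\Vol Y)$ primitive closed geodesics shorter than $\epsilon_0$. (See \cite{Pu}; the second statement follows from the thick--thin decomposition.)
\item[(H5)] The volume of a hyperbolic $3$-manifold with totally geodesic boundary is at least an absolute constant times the area of its boundary (Miyamoto \cite{Mi}).
\end{itemize}

Let $Y=S^3\setminus(K_{a,b}\cup C_2\cup C_3)$. By Lemma \ref{lem:twist}, it does not depend on $a$ and $b$.

\begin{Lem}\label{lem:hyp}
The manifold $Y$ is hyperbolic.
\end{Lem}

\begin{proof}
We first treat $Y'=S^3\setminus(L_{a,b}\cup C_2\cup C_3)$. It is also independent of $a$ and $b$, so we may choose $a$ such that $N=|J_{a,b}|$ is a prime greater than $2$. Write $J=J_{a,b}$. By Lemma \ref{lem:axis}, $Y'$ is the complement of a closed braid $\beta$ and its axis. The permutation of $\beta$ consists of an $N$-cycle and two fixed points. Counting intersections with the discs, we have
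\begin{equation}\label{eq:lk}
\lk(C_2,J)=1,\qquad \lk(C_3,J)=2,
\end{equation}
up to a common sign.

A periodic braid is represented by a rotation of the disc, and a rotation which fixes two punctures is trivial. Hence $\beta$ is not periodic.

Suppose that $\beta$ is reducible. Take a curve in an invariant system of disjoint essential curves, and let $S$ be the set of punctures it encloses, so that $2\le|S|\le N+1$. The images of $S$ under powers of $\beta$ are pairwise equal or disjoint. If $S$ contains a fixed puncture, it is invariant. Otherwise its images partition the $N$-cycle, and $S$ is the whole cycle because $N$ is prime. In both cases $S$ is invariant, and hence so is the curve. Its suspension bounds a solid torus $V$ which winds once about the axis and contains exactly the components given by $S$.

If $J\subset V$, then one of the circles $C_r$ is outside $V$, and $\lk(C_r,J)$ is a multiple of $N$. If $J\not\subset V$, then both circles are in $V$ and are homologous to its core, so $\lk(C_2,J)=\lk(C_3,J)$. Both cases contradict \eqref{eq:lk}. By (H1), $Y'$ is hyperbolic.

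The disc $D_2$ gives a thrice-punctured sphere in $Y'$. It is incompressible: each of its essential simple closed curves is parallel to a slope on a cusp, and the cusp tori are incompressible. By Lemma \ref{lem:twist}, $Y$ is obtained by cutting $Y'$ along this surface and regluing with a half twist. So $Y$ is hyperbolic by (H2).
\end{proof}

\begin{Lem}\label{lem:short}
There is an absolute integer $s\geq1$ such that, for every $w$, one of the four pairs
\[
b\in\{k+1,\ k+1+s\},\qquad a\in\{b+1,\ b+1+s\}
\]
has the following property. The knot $K_{a,b}$ is hyperbolic, and $C_2\cup C_3$ is isotopic in its complement to a pair of closed geodesics shorter than $\epsilon_0$.
\end{Lem}

\begin{proof}
Take $R$ from (H3) with $\epsilon=\epsilon_0$, and let $s\ge R^2$. Regard $Y$ as the complement of $K_{k+2,k+1}\cup C_2\cup C_3$. By Lemma \ref{lem:twist}, the four knots in question are obtained by making either $0$ or $s$ full twists along each circle. Their complements are therefore Dehn fillings of $Y$ with cores $C_2$ and $C_3$.

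On each of the two cusps, the two possible slopes have intersection number $s$. On a flat torus of area $1$, the intersection number of two slopes is at most the product of their lengths. So on each cusp one of the two slopes has normalized length at least $\sqrt s\ge R$. Choose these slopes and apply (H3).
\end{proof}

\begin{Lem}\label{lem:discs}
Up to isotopy in $Y$, there are $O(\Vol Y)$ discs which span $C_2$, miss $C_3$, and meet $K_{a,b}$ transversely in two points.
\end{Lem}

\begin{proof}
As in Lemma \ref{lem:hyp}, each such disc gives an incompressible thrice-punctured sphere in $Y$. By (H2) we may assume that it is totally geodesic. Its boundary slopes are the longitude of $C_2$ and the meridian of $K_{a,b}$.

Suppose that two distinct such surfaces meet. Their intersection is a properly embedded union of simple geodesics. A thrice-punctured sphere has no simple closed geodesic, so the intersection runs out a cusp. But in each cusp the two surfaces consist of vertical annuli with the same slope, and two such annuli are disjoint or equal. If they were equal, the surfaces would coincide.

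Hence all these surfaces are disjoint. Each has area $2\pi$, and the bound follows by cutting along them and applying (H5).
\end{proof}

\textbf{Proof of Theorem \ref{thm:recover}.} For each $w$, choose $(a,b)$ as in Lemma \ref{lem:short}, and let $K(w)=K_{a,b}$. Fix one of the four pairs $(a,b)$ and a knot $K_0\subset S^3$. Consider the words $w\in\mathcal W(n,k)$ with this pair for which $K(w)$ is isotopic to $K_0$. Put $N=n+k$. The diagram of $K(w)\cup C_2\cup C_3$ has $O(N^2)$ crossings. By (H4), both $S^3\setminus K_0$ and $Y$ have volume $O(N^2)$.

For each of these words, choose an orientation-preserving homeomorphism of $S^3$ taking $K(w)$ to $K_0$. By Mostow--Prasad rigidity and Waldhausen's theorem, it is isotopic on the complement to an isometry. We may therefore assume that it takes $C_2$ and $C_3$ to closed geodesics shorter than $\epsilon_0$ in $S^3\setminus K_0$. By (H4), there are $O(N^4)$ possibilities for this ordered pair of geodesics. For each of them, Lemma \ref{lem:discs} leaves $O(N^2)$ possibilities for the image of $D_2$.

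These choices determine the configuration $(K(w),C_2,C_3,D_2)$ up to an orientation-preserving homeomorphism of $S^3$. Undo a half twist along $D_2$, and then make $n$ full twists along each of $C_2$ and $C_3$. By Lemma \ref{lem:twist}, the result is the link $L_{a+2n,\,b+n}$ of the word $w$. Lemma \ref{lem:read} applies to this link, so each set of choices comes from at most two words. In total there are $O(N^6)$ words, and the theorem follows.
\qed

\begin{Remark}
The $2n$ additional twists are made only after the circles have been found. They are not part of the knot $K(w)$. This is why the marker in Theorem \ref{thm:recover} has length $O(k)$ rather than $O(n)$, which is needed for the count by period.
\end{Remark}

\section{Counting words}\label{sec:count}

We now prove Theorem \ref{thm:words}, and then deduce Theorems \ref{thm:main} and \ref{thm:dyn}.

\paragraph{Partitions.} Given a word, record for each $x$ the number of $y$'s before it. The non-zero entries form a partition, whose size is the number of inversions in \eqref{eq:inv}. This gives two bijections:
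\begin{itemize}
\item Words which begin with $y$, end with $x$ and have $c$ inversions correspond to partitions of $c$.
\item Words with $m$ letters of each kind and $c$ inversions correspond to partitions of $c$ with at most $m$ parts, each at most $m$.
\end{itemize}
We also use the formula of Hardy and Ramanujan \cite{HR}:
\begin{equation}\label{eq:HR}
p(c)\sim\frac{1}{4\sqrt3\,c}\,e^{\pi\sqrt{2c/3}}.
\end{equation}

The following upper bound is included for completeness; compare \cite{De}.

\begin{Prop}\label{prop:upper}
There are at most $p(2g)$ Lorenz knots of genus $g\geq1$.
\end{Prop}

\begin{proof}
Choose a shortest word $W$ for the knot, of length $N$, and let $\omega$ be its incoming word. Then $\omega$ begins with $y$ and ends with $x$. Suppose that $\omega$ begins with $yx$. Then the first $x$-strand goes from $1$ to $2$ and crosses just one strand. A first Reidemeister move removes it, and gives the Lorenz diagram with this $x$ deleted from $\omega$. This contradicts minimality. So $\omega$ begins with $yy$, and by symmetry it ends with $xx$.

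Write $\omega=y\,\omega'x$. The two outer letters account for $N-1$ inversions. By \eqref{eq:genus}, $\omega'$ has $2g$ inversions. It begins with $y$ and ends with $x$, so it corresponds to a partition of $2g$, and this partition determines the knot.
\end{proof}

\textbf{Proof of Theorem \ref{thm:words}.} At most $c\,p(c-m)$ partitions of $c$ have a part larger than $m$. By conjugation, the same bound holds for those with more than $m$ parts. Since $\frac\pi2\sqrt{2/3}>1$, formula \eqref{eq:HR} gives $c\,p(c-m)=o(p(c))$. So for large $c$ there are at least $p(c)/2$ words $\omega$ of length $2m$ with exactly $c$ inversions.

Let $\pi$ be the sorted permutation with incoming word $\omega$. It may have several cycles, and we first join them. Let $q_1>q_2>\dots>q_j$ be the least points of the cycles. Let $u_i$ be the word read along the $i$-th cycle starting from $q_i$, and put $u=u_1\cdots u_j$.

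Each $u_i$ is primitive and is the least of its rotations, so it is a Lyndon word. The itineraries satisfy $u_1^\infty\ge\dots\ge u_j^\infty$, which for Lyndon words is equivalent to $u_1\ge\dots\ge u_j$. Every word has a unique non-increasing factorization into Lyndon words \cite[Ch.~5]{Lo}. Thus $u$ determines the words $u_i$, and by the Gessel--Reutenauer bijection it determines $\omega$. We therefore obtain at least $p(c)/2$ distinct words $u$.

Let $\rho$ be the cycle $q_1\mapsto q_2\mapsto\dots\mapsto q_j\mapsto q_1$. Then $\rho\circ\pi$ is a single labelled cycle, which reads $u$ starting from $q_1$. The cycle $\rho$ is a product of the transpositions $(q_i\ q_{i+1})$, and each of these has fewer than $2(q_i-q_{i+1})$ inversions. The sum telescopes, so
\[
\inv(\rho\circ\pi)\le\inv(\pi)+\inv(\rho)\le c+2|u|.
\]

Next we insert $v$. For each run of $v$, add a block of consecutive new points with the corresponding label. Put it to the left of all old points for an $x$-run, and to the right of them for a $y$-run. Send each new point to the next point of its block, and the last point of each block to the first point of the block for the next run. Redirect the strand which arrived at $q_1$ to the first block, and send the end of the last block to $q_1$.

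We obtain a labelled cycle which reads $uv$. The strands inside the blocks cross neither each other nor the unchanged old strands. There are at most eight remaining strands, and each crosses fewer than $|uv|$ others. Hence this cycle has at most $c+10|uv|$ inversions. By Lemma \ref{lem:sort}, $\kappa(uv)\le c+10|uv|$.
\qed

\medskip
In the remaining proofs we apply Theorem \ref{thm:recover} to words of the form $w=yuy$. The cyclic word of $K(w)$ is then $uv$, where
\begin{equation}\label{eq:marker}
v=y\,x^{a+1}\,y^{k+1}\,x^{a+1}\,y\,x^b\,y
\end{equation}
has seven runs, each of length at most $k+B+1$.

\paragraph{Proof of Theorem \ref{thm:main}.} Let $\mathcal C^h$ and $\mathcal G^h$ denote the counts restricted to hyperbolic knots. By \eqref{eq:genus} and Proposition \ref{prop:upper},
\[
\mathcal C^h(c)\le\min\{\mathcal C(c),\,\mathcal G^h(c/2)\},\qquad
\max\{\mathcal C(c),\,\mathcal G^h(c/2)\}\le\mathcal G(c/2)\le\sum_{0\le j\le c}p(j).
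\]
Together with \eqref{eq:HR}, this gives all the upper bounds. It also shows that it suffices to bound $\mathcal C^h$ from below.

Take the words $u$ of Theorem \ref{thm:words}, and put $n=k=2m+2$. Then $yuy\in\mathcal W(n,k)$, and $|uv|=O(m)$ for the word $v$ in \eqref{eq:marker}. Hence the hyperbolic knots $K(yuy)$ have crossing number at most $c+O(\sqrt c\log c)$. By Theorem \ref{thm:recover}, each knot type arises from $O(m^6)$ words $u$. So there is an absolute constant $B'$ such that, for large $c$,
\[
\mathcal C^h\bigl(c+B'\sqrt c\log c\bigr)\ge\frac{p(c)}{B'm^6}.
\]
Changing $c$ by $O(\sqrt c\log c)$ changes $\sqrt c$ by $O(\log c)$. Therefore \eqref{eq:HR} gives
\[
\log\mathcal C^h(c)\ge\pi\sqrt{2c/3}-O(\log c).
\]
\qed

\paragraph{Proof of Theorem \ref{thm:dyn}.} There are fewer than $2^{N+1}$ words of length at most $N$. By the prime geodesic theorem, there are $O(e^L)$ primitive closed geodesics of length at most $L$ on the modular surface. This gives the upper bounds.

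For the lower bound on $\mathcal P$, let $k=\lceil\log_2n\rceil+3$. The proportion of words $u$ of length $n$ with a run longer than $k-2$ is at most $n2^{-(k-2)}\le1/2$. For the other words we have $yuy\in\mathcal W(n+2,k)$, and $K(yuy)$ comes from an orbit of period $n+O(\log n)$. By Theorem \ref{thm:recover}, these orbits realize at least a constant times $2^n/n^6$ hyperbolic knot types. The formula for $\mathcal P$ follows.

For $\mathcal M$, regard words as matrices, and let $\|u\|$ be the sum of the entries of $u$. This norm is submultiplicative and bounds the eigenvalues. By the Euclidean algorithm, $u\mapsto u(1,1)^{T}$ is a bijection from words to pairs of coprime positive integers, and $\|u\|$ is the sum of the pair. So the number of words with $\|u\|\le T$ is comparable to $T^2$. It follows that the number of pairs of words with $\|u_1\|\,\|u_2\|\le Z$ is $O(Z^2\log Z)$.

Suppose that $u=u_1x^ju_2$, where $x^j$ is a run. Then $u_1$ is empty or ends with $y$, so the first entry of $(1,1)u_1$ is at least $\|u_1\|/2$. Likewise, the second entry of $u_2(1,1)^T$ is at least $\|u_2\|/2$. Hence
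\[
\|u\|\ge j\,\|u_1\|\,\|u_2\|/4.
\]
The same holds for runs of $y$. Therefore the number of words with $\|u\|\le T$ and a run longer than $k-2$ is
\[
O\Bigl(\sum_{j>k-2}\frac{T^2\log T}{j^2}\Bigr)=O\Bigl(\frac{T^2\log T}{k}\Bigr).
\]
Take $k$ to be the integer part of a large constant times $\log T$. Then at least half of the words with $\|u\|\le T$ have no such run.

Deleting letters does not increase the norm, and $\|(xy)^j\|$ grows exponentially in $j$. So these words have $O(\log T)$ runs, and hence length $O(\log^2T)$. Restrict to the most frequent length and apply Theorem \ref{thm:recover}. We obtain at least a constant times $T^2/(\log T)^{14}$ hyperbolic knot types $K(yuy)$.

By \eqref{eq:marker}, we have $\|uv\|\le T(k+B+3)^7$. So the corresponding closed geodesics have length at most $2\log T+O(\log\log T)$. Choosing $T$ so that this bound equals $L$ gives at least $e^{L-O(\log L)}$ hyperbolic knot types of length at most $L$.
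\qed

\begin{Remark}
The argument for $\mathcal P$ applies to any ergodic shift-invariant measure $\mu$ of entropy $h>0$. By the Birkhoff and Shannon--McMillan--Breiman theorems, there are $e^{(h-o(1))n}$ words of length $n$ whose statistics converge to $\mu$. Their runs have length $o(n)$, because $\mu$ gives no mass to the two constant sequences. So the marker has length $o(n)$. Hence there are orbits of period $(1+o(1))n$ which equidistribute to $\mu$ and realize at least $e^{(h-o(1))n}$ knot types.
\end{Remark}

\begin{thebibliography}{CFKNP}

\bibitem[Ad]{Ad} C. Adams, \emph{Thrice-punctured spheres in hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. 287 (1985).

\bibitem[AS]{AS} T. Aougab and J. Souto, \emph{Counting curve types}, arXiv:1606.06067.

\bibitem[BP]{BP} A. Basmajian and H. Parlier, \emph{A topological version of Huber's theorem}, arXiv:2609.02274.

\bibitem[BK]{BK} J. Birman and I. Kofman, \emph{A new twist on Lorenz links}, J. Topol. 2 (2009).

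\bibitem[BW]{BW} J. Birman and R. Williams, \emph{Knotted periodic orbits in dynamical systems I: Lorenz's equations}, Topology 22 (1983).

\bibitem[Bo]{Bo} P. Boyland, \emph{Topological methods in surface dynamics}, Topology Appl. 58 (1994).

\bibitem[CFKNP]{CFKNP} A. Champanerkar, D. Futer, I. Kofman, W. Neumann and J. Purcell, \emph{Volume bounds for generalized twisted torus links}, Math. Res. Lett. 18 (2011).

\bibitem[De]{De} P. Dehornoy, \emph{Les n\oe uds de Lorenz}, Enseign. Math. 57 (2011).

\bibitem[dPP]{dPP} T. de Paiva and J. Purcell, \emph{Satellites and Lorenz knots}, Int. Math. Res. Not. (2023).

\bibitem[FW]{FW} J. Franks and R. Williams, \emph{Entropy and knots}, Trans. Amer. Math. Soc. 291 (1985).

\bibitem[FPS]{FPS} D. Futer, J. Purcell and S. Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. 26 (2022).

\bibitem[GR]{GR} I. Gessel and C. Reutenauer, \emph{Counting permutations with given cycle structure and descent set}, J. Combin. Theory Ser. A 64 (1993).

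\bibitem[Gh]{Gh} \'E. Ghys, \emph{Knots and dynamics}, Proceedings of the International Congress of Mathematicians (Madrid, 2006), Vol. I.

\bibitem[HR]{HR} G. H. Hardy and S. Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. 17 (1918).

\bibitem[HK]{HK} C. Hodgson and S. Kerckhoff, \emph{The shape of hyperbolic Dehn surgery space}, Geom. Topol. 12 (2008).

\bibitem[Lo]{Lo} M. Lothaire, \emph{Combinatorics on Words}, Cambridge University Press, 1997.

\bibitem[Mi]{Mi} Y. Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic boundary}, Topology 33 (1994).

\bibitem[Pu]{Pu} J. Purcell, \emph{Hyperbolic Knot Theory}, Graduate Studies in Mathematics 209, Amer. Math. Soc., 2020.

\bibitem[RM]{RM} J. A. Rodr\'iguez-Migueles, \emph{A lower bound for the volumes of complements of periodic geodesics}, arXiv:1711.10757.

\bibitem[Th]{Th} W. Thurston, \emph{Hyperbolic structures on 3-manifolds, II: surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.

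\bibitem[To]{To} T. Torkaman, \emph{Entropy and self-intersection number of geodesic currents on compact hyperbolic surfaces}, arXiv:2604.05174.

\end{thebibliography}

\end{document}
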